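\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxsize=1.25em,centertableaux]{ytableau}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\key}{key}

\title[Right keys as Greene invariants]{Right keys as Greene invariants, and the Cauchy identity for the $m$-symmetric Schur functions at $t=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lapointe and Pena proved that the RSK correspondence restricts to a bijection between admissible biwords and admissible pairs of tableaux, the latter being defined by inequalities between right keys. This yields a Cauchy identity and a tableau formula for the $m$-symmetric Schur functions at $t=0$. We give a short proof of their theorem in which no insertion step is examined. We show that the right key records a variant of Greene's invariants, where one of the decreasing subwords may only use large letters. Switching two matchings along a path then gives an exact formula, in terms of the two right keys, for the longest decreasing chain in a corner of a biword. The theorem is the case in which certain corners are empty.
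\end{abstract}

\maketitle

\section{Introduction}

A single bijection accounts for the Cauchy identity
\begin{equation}\label{cauchy}
\frac{1}{\prod_{i,j}(1-x_iy_j)}=\sum_\lambda s_\lambda(x)\,s_\lambda(y).
\end{equation}
The product enumerates biwords, the sum enumerates pairs $(P,Q)$ of semistandard tableaux of equal shape, and the RSK correspondence matches the former with the latter. Deleting factors from the product amounts to forbidding some biletters, and one may ask which pairs then remain.

For a staircase, the answer involves the right key $K_+(T)$ of Lascoux and Sch\"utzenberger \cite{LS}, the invariant that sorts tableaux into Demazure atoms $\hat K_{\pmb a}$ and key polynomials $K_{\pmb a}$. The resulting identity
\begin{equation}\label{lascoux}
\frac{1}{\prod_{i+j\le m+1}(1-x_iy_j)}=\sum_{\pmb a\in\mathbb Z_{\ge0}^m}\hat K_{(a_1,\dots,a_m)}(x)\,K_{(a_m,\dots,a_1)}(y)
\end{equation}
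was obtained by Lascoux \cite{Las} from crystal graphs. Azenhas and Emami \cite{AE} described the remaining pairs by way of Mason's skyline insertion \cite{Mason}, and Shimozono and Yu \cite{SY} have a version for column insertion. Other treatments are given in \cite{FL,CK,AGL}, and identities for arbitrary Ferrers diagrams in \cite{Las,FKM,KM}.

We are concerned here with a region that arises in the ring $R_m$ of series symmetric in $x_{m+1},x_{m+2},\dots$, which has a basis of $m$-symmetric Schur functions $s_\Lambda(x;t)$ \cite{L}. The main theorem of Lapointe and Pena \cite{LP} states that RSK sends the biwords enumerated by the left-hand side of
\begin{equation}\label{mcauchy}
\frac{1}{\prod_{i+j\le m+1}(1-x_i\hat y_j)\,\prod_{i,j=1}^N(1-x_iy_j)}=\sum_\Lambda \mathfrak s_\Lambda(x)\,\mathfrak s^*_\Lambda(y;\hat y)
\end{equation}
onto the pairs of tableaux enumerated by its right-hand side. Both $\mathfrak s_\Lambda$ and $\mathfrak s_\Lambda^*$ are sums over tableaux subject to conditions on their right keys, and \eqref{mcauchy} leads to the equality $s_\Lambda(x;0)=\mathfrak s_\Lambda(x)$.

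The proof in \cite{LP} is an induction on the biword. It determines how the key of $Q$ changes when a cell is added, and carries the decreasing subwords of $P$ across a bumping path. The two implications are treated separately, each with cases according to the position of a column relative to the new cell. Pena \cite{P} has since extended this method to all Ferrers diagrams, and from there to skew ones. One could also deduce the theorem from the staircase result of \cite{AE} by relabelling the letters, but this only transfers the work to the skyline algorithm.

Our goal is a proof that needs none of this analysis. Let $\kappa_r(T,q)$ be the number of entries larger than $q$ in column $r$ of $K_+(T)$. We show that if a biword corresponds to a pair $(P,Q)$ of shape $\mu$, then the longest decreasing chain among its biletters $\binom ij$ with $i>p$ and $j>q$ has size
\begin{equation}\label{introcorner}
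\max_{r\ge1}\,\bigl(\kappa_r(Q,p)+\kappa_r(P,q)-\mu'_r\bigr).
\end{equation}
A biword is admissible when $m$ such corners are empty, and a pair is admissible when the $m$ corresponding maxima vanish. Both implications of the theorem (Theorem~\ref{main}) therefore follow at once.

The proof of \eqref{introcorner} has two steps. The first expresses $\kappa_r(P,q)$ and $\kappa_r(Q,p)$ through families of disjoint chains in the biword itself (Proposition~\ref{keygreene}), after which the tableaux play no further role. The second compares such families by switching along one alternating path (Proposition~\ref{corner}). Apart from the definition of the right key, we only use textbook properties of RSK and Greene's theorem \cite{Greene}.

To our knowledge, Propositions~\ref{keygreene} and \ref{corner} are new, but their ingredients have a history. The idea of reading right keys from decreasing subwords is taken from \cite{LP}, and Lemma~\ref{onechain} is their characterization in numerical form; see \cite{Willis,KRV} for related procedures. Encoding families of chains by matchings or flows is classical \cite{Frank}. Lemma~\ref{switch} is the known three-term tropical Pl\"ucker relation for matchings \cite{Murota,FR}, and its proof is the path switching familiar from Kuo's condensation \cite{Kuo}. Determinantal identities of this kind have been applied to the Greene invariants of RSK, without keys, in \cite{NY,DK,FHT}.

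Section~\ref{secprelim} lists the classical facts that we use. Section~\ref{seckeys} relates right keys to Greene invariants, and Section~\ref{seccorner} proves \eqref{introcorner}. The theorem and its consequences are derived in Section~\ref{secmain}.

\section{Preliminaries}\label{secprelim}

\subsection{Tableaux, words and the RSK correspondence}

We refer to \cite{Fulton} for this subsection. Tableaux are semistandard and drawn in English notation. The length of column $r$ of a partition $\mu$ is $\mu'_r$, which is $0$ for $r>\mu_1$. The word $w(T)$ of a (skew) tableau $T$ is the concatenation of its rows, starting from the bottom one, and $T_r$ denotes what is left of $T$ once its first $r-1$ columns are erased.

Knuth equivalence, written $\equiv$, is compatible with concatenation. Every word $w$ is equivalent to the word of exactly one tableau, its insertion tableau $P(w)$. Reading a skew tableau column by column, from left to right and each column upwards, gives a word equivalent to $w(T)$.

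A biword is a multiset of biletters $\binom ij$, which we list in lexicographic order as
\[
\mathbf b=\begin{pmatrix}i_1&\cdots&i_n\\ j_1&\cdots&j_n\end{pmatrix}.
\]
The RSK correspondence is a bijection from biwords to pairs $(P,Q)$ of tableaux of equal shape. Here $P=P(j_1\cdots j_n)$, and the entries of $Q$ are $i_1,\dots,i_n$. By the symmetry theorem, exchanging the two letters of every biletter exchanges $P$ and $Q$.

\subsection{Greene's theorem}

Throughout, decreasing means strictly decreasing, and a subword may be empty. Let $g_r(w)$ be the largest total length of $r$ disjoint decreasing subwords of $w$, so that $g_0(w)=0$. Greene's theorem (\cite{Greene}, and \cite{LLT} for repeated letters) says that, over any totally ordered alphabet,
\begin{equation}\label{greene}
g_r(w)=\mu'_1+\cdots+\mu'_r,\qquad\text{where $\mu$ is the shape of $P(w)$.}
\end{equation}
In particular, $g_r(w)$ depends only on the Knuth class of $w$.

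\subsection{Right keys and key polynomials}\label{sseckey}

For a weak composition $\gamma$, the key tableau $\key(\gamma)$ is the tableau whose column $r$ is $\{i:\gamma_i\ge r\}$. Its shape is the decreasing rearrangement of $\gamma$. Tableaux of equal shape are compared entry by entry.

Let $T$ be a tableau of shape $\mu$. For each ordering of the column lengths of $T$, there is a skew tableau $U$ with these column lengths such that $w(U)\equiv w(T)$. For the weakly increasing ordering, $U$ may be taken to be a \emph{counter-tableau}, meaning that all its columns end in the same row. The rightmost column of $U$ depends only on $T$ and on its own length $c$, and is denoted $\mathcal R_c(T)$. The columns $\mathcal R_{\mu'_1}(T),\mathcal R_{\mu'_2}(T),\dots$ form a key tableau, the \emph{right key} $K_+(T)$. See \cite{LS} and \cite[Appendix A.5]{Fulton}. We set
\[
\kappa_r(T,q)=\#\{\text{entries larger than $q$ in column $r$ of }K_+(T)\}\qquad(r\ge1,\ q\ge0).
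\]

The following is only needed for the corollaries. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\pi_i=(x_i-x_{i+1})^{-1}(x_i-x_{i+1}s_i)$. One puts $K_\gamma=\hat K_\gamma=x^\gamma$ if $\gamma$ is weakly decreasing, and $K_{s_i\gamma}=\pi_iK_\gamma$, $\hat K_{s_i\gamma}=(\pi_i-1)\hat K_\gamma$ if $\gamma_i>\gamma_{i+1}$. Each family is a basis of the polynomial ring, and by \cite{LS},
\begin{equation}\label{keysum}
K_\gamma=\sum_{K_+(T)\le\key(\gamma)}x^T,\qquad \hat K_\gamma=\sum_{K_+(T)=\key(\gamma)}x^T .
\end{equation}

\section{Right key tableaux and Greene invariants}\label{seckeys}

Greene's invariants determine the shape of $P(w)$. In this section we see that a restriction on just one of the subwords makes them determine its right key.

\begin{definition}
For $r\ge1$ and $q\ge0$, let $g_r(w;q)$ be the largest total length of $r$ disjoint decreasing subwords of $w$, the last of which only has letters larger than $q$.
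\end{definition}

\begin{lemma}\label{invariance}
The number $g_r(w;q)$ depends only on the Knuth class of $w$.
\end{lemma}

\begin{proof}
Let $n$ be the length of $w$. Add to the alphabet $n$ letters lying strictly between $q$ and $q+1$, and let $z$ be the decreasing word that they form. By Greene's theorem, it is enough to show that
\[
g_r(wz)=g_r(w;q)+n .
\]
Appending $z$ to the restricted subword gives the inequality $\ge$. Conversely, take $r$ disjoint decreasing subwords of $wz$. If none of them meets $z$, their total length is at most $n$. If one of them does, its letters in $w$ are larger than $q$, so the family has at most $g_r(w;q)$ letters in $w$, and at most $n$ in $z$.
\end{proof}

We first consider a single subword. The counter-tableau argument below is that of \cite[Section 4.2]{LP}.

\begin{lemma}\label{onechain}
If $T$ has at least $r$ columns, then $\kappa_r(T,q)=g_1(w(T_r);q)$.
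\end{lemma}

\begin{proof}
Let $U$ be the counter-tableau equivalent to $T_r$. Placing the first $r-1$ columns of $T$ below and to the left of $U$ gives a skew tableau equivalent to $T$, with the same column lengths in another order. The last column of $U$ is thus column $r$ of $K_+(T)$. A decreasing subword of $w(U)$ meets each row at most once, and each row has its largest entry in the last column. Hence $g_1(w(U);q)=\kappa_r(T,q)$, and Lemma~\ref{invariance} applies.
\end{proof}

\begin{proposition}\label{keygreene}
For every word $w$, with $P=P(w)$, and for all $r\ge1$ and $q\ge0$,
\[
g_r(w;q)=g_{r-1}(w)+\kappa_r(P,q).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{invariance} we may take $w=w(P)$. If $P$ has fewer than $r$ columns, both sides equal the length of $w$. Otherwise, the first $r-1$ columns of $P$ and the subword of $w(P_r)$ supplied by Lemma~\ref{onechain} give the inequality $\ge$.

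For the other inequality, let $c$ be the length of column $r$, and take any family counted by $g_r(w;q)$. The rows below row $c$ have $g_{r-1}(w)-(r-1)c$ cells altogether. In the first $c$ rows, the $r-1$ unrestricted subwords use at most $(r-1)c$ cells. It remains to see that the restricted subword uses at most $\kappa_r(P,q)$ cells in those rows.

Move each such cell $(i,j)$ to $(i,\max(j,r))$. This replaces the letter $P(i,j)$ by $\max(P(i,j),P(i,r))$. Along the subword the row index decreases, so both $P(i,j)$ and $P(i,r)$ decrease, and therefore so does their maximum. We obtain a decreasing subword of $w(P_r)$ with letters larger than $q$, whose length is at most $\kappa_r(P,q)$ by Lemma~\ref{onechain}.
\end{proof}

\begin{example}\label{ex1}
For $w=241313$ we have
\[
P=\ytableaushort{113,23,4}\qquad\text{and}\qquad K_+(P)=\ytableaushort{113,33,4}\ .
\]
For $q=2$, the families $(43)$, $(431,\,3)$ and $(431,\,21,\,3)$ are optimal. Their sizes are $0+2$, $3+1$ and $5+1$, and the columns of $K_+(P)$ indeed have $2$, $1$ and $1$ entries larger than $2$.
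\end{example}

\section{The RSK correspondence and the corners of a biword}\label{seccorner}

\subsection{Switching along a path}

Let $\Gamma$ be a finite bipartite graph with weighted edges, whose two vertex classes have the same size. Let $Z=\{\alpha,\alpha',\beta,\beta'\}$ consist of two vertices $\alpha,\alpha'$ of the first class and two vertices $\beta,\beta'$ of the second. For $X\subseteq Z$, let $\nu(X)$ be the largest weight of a matching that covers exactly $X$ and the vertices outside $Z$, with $\nu(X)=-\infty$ if there is none.

\begin{lemma}\label{switch}
The maximum of the three numbers
\[
\nu(\alpha,\beta)+\nu(\alpha',\beta'),\qquad \nu(\emptyset)+\nu(Z),\qquad \nu(\alpha,\beta')+\nu(\alpha',\beta)
\]
is attained at least twice.
\end{lemma}

\begin{proof}
If $\nu(X)$ is finite, then $X$ meets the two classes equally. So these are the only sums $\nu(X)+\nu(Z\setminus X)$ that can be finite. We may suppose the largest one to be finite, and superimpose two matchings that realize it. The vertices of $Z$ then have degree $1$ and all others have degree $2$, so an alternating path joins $\alpha$ to another vertex $\zeta\in Z$. Exchange the edges of the two matchings along this path. The total weight is preserved, while $X$ is replaced by its symmetric difference with $\{\alpha,\zeta\}$, which is neither $X$ nor $Z\setminus X$. A second sum thus reaches the maximum.
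\end{proof}

\subsection{The corner formula}

Let $\mathbf b$ be a biword of length $n$. A \emph{chain} is a set of positions, possibly empty, along which the bottom row of $\mathbf b$ is decreasing. Because the order is lexicographic, a chain is the same as a set of biletters whose top letters strictly increase while their bottom letters strictly decrease. This notion is symmetric in the two rows. The \emph{corner} $(p,q)$ of $\mathbf b$ is the set $S\cap E$, where
\[
S=\{k: i_k>p\}\qquad\text{and}\qquad E=\{k:j_k>q\}.
\]

\begin{proposition}\label{corner}
Let $\mathbf b$ correspond under RSK to a pair $(P,Q)$ of shape $\mu$, and let $p,q\ge0$. The largest size $d$ of a chain contained in the corner $(p,q)$ is
\[
d=\max_{r\ge1}e_r,\qquad\text{where}\quad e_r=\kappa_r(Q,p)+\kappa_r(P,q)-\mu'_r .
\]
In particular, the corner is empty if and only if $\kappa_r(Q,p)+\kappa_r(P,q)\le\mu'_r$ for all $r$.
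\end{proposition}

\begin{proof}
Let $g_r$ be the largest total size of $r$ disjoint chains. Write $g_r^S$ for the same maximum when one of the chains must lie in $S$, and $g_r^E$ when one must lie in $E$. Write $h_r$ when both conditions are imposed, on the same chain or on two different ones. By \eqref{greene}, Proposition~\ref{keygreene} and the symmetry theorem,
\begin{equation}\label{three}
g_r=g_{r-1}+\mu'_r,\qquad g_r^E=g_{r-1}+\kappa_r(P,q),\qquad g_r^S=g_{r-1}+\kappa_r(Q,p).
\end{equation}
Put $d_r=h_r-g_{r-1}$. Then $d_1=d$, and $d_r=e_r=0$ for $r>n$. We will prove two facts for every $r\ge1$:
\begin{enumerate}
\item[(a)] $d_r\le d$;
\item[(b)] the maximum of $d_r$, $d_{r+1}$ and $e_r$ is attained at least twice.
\end{enumerate}
They give $e_r\le\max(d_r,d_{r+1})\le d$ for all $r$. If $d=0$, equality holds for $r>n$. If $d>0$, take the last $r$ with $d_r=d$. Then $d_{r+1}<d$, and (b) forces $e_r=d$.

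\smallskip
\noindent\emph{Proof of} (a). It suffices to show that every family counted by $h_r$ can be rearranged so as to have one chain in $S\cap E$. Suppose then that $C\subseteq S$ and $D\subseteq E$ are two of its chains. Call $l\in C\cup D$ \emph{high} if $j_k\le j_l$ for some $k<l$ in $C\cup D$. In that case one of $k,l$ is in $C$ and the other is in $D$, and since $i_k\le i_l$ and $j_k\le j_l$, we get $l\in S\cap E$. The positions of $C\cup D$ that are not high form a chain. So do the high ones, for otherwise $C\cup D$ would carry a weakly increasing subword of length $3$. We replace $C$ and $D$ by these two chains.

\smallskip
\noindent\emph{Proof of} (b). We build a bipartite graph. Its first class consists of \emph{sources} $\alpha,\alpha',\alpha_1,\dots,\alpha_{r-1}$ and of a vertex $k^+$ for each position $k$. Its second class consists of \emph{sinks} $\beta,\beta',\beta_1,\dots,\beta_{r-1}$ and of a vertex $k^-$ for each position $k$. The edges are as follows.
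\begin{itemize}
\item With weight $1$, the vertex $k^+$ is joined to $l^-$ whenever $k<l$ and $j_k>j_l$, and to every sink, except that it is joined to $\beta$ only if $k\in E$.
\item With weight $0$, the vertex $k^-$ is joined to $k^+$, and to every source, except that it is joined to $\alpha$ only if $k\in S$.
\item With weight $0$, every source is joined to every sink.
\end{itemize}
Take a matching that covers all the vertices $k^\pm$, and read each of its edges as pointing from an element to its successor. Positions increase along successors, so the matching amounts to a family of disjoint chains, each running from a covered source to a covered sink. The unused positions are those for which $k^+$ is matched with $k^-$, and the weight is the total size of the family. A nonempty chain lies in $S$ exactly when its first position does, and in $E$ exactly when its last position does. The only constraints are thus that the chain leaving $\alpha$ lies in $S$ and that the chain reaching $\beta$ lies in $E$. Consequently
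\begin{align*}
\nu(\alpha,\beta)&=h_r, & \nu(\emptyset)&=g_{r-1}, & \nu(\alpha,\beta')&=g_r^S,\\
\nu(\alpha',\beta')&=g_r, & \nu(Z)&=h_{r+1}, & \nu(\alpha',\beta)&=g_r^E.
\end{align*}
Subtracting $g_{r-1}+g_r$ from the three sums of Lemma~\ref{switch} and using \eqref{three}, we obtain $d_r$, $d_{r+1}$ and $e_r$.
\end{proof}

\begin{example}
The biword $\left(\begin{smallmatrix}1&1&2&2&3&3\\2&4&1&3&1&3\end{smallmatrix}\right)$ has the insertion tableau of Example~\ref{ex1}, and
\[
Q=\ytableaushort{113,22,3}\ ,\qquad K_+(Q)=\ytableaushort{113,23,3}\ .
\]
For $(p,q)=(2,2)$ we find $(e_1,e_2,e_3)=(0,0,1)$, and the corner consists of the biletter $\binom33$. For $(p,q)=(1,3)$ we find $(0,-1,0)$, and the corner is empty.
\end{example}

\section{Admissible pairs and the $m$-symmetric Schur functions at $t=0$}\label{secmain}

\subsection{Admissible pairs}

We recall the objects of \cite{LP}. Fix $N\ge1$ and $m\ge0$. The alphabet $\mathcal A$ is $1<\cdots<N<\hat1<\cdots<\hat m$, and we identify $\hat l$ with $N+l$. From now on, top letters and recording tableaux use the alphabet $\{1,\dots,N\}$, while bottom letters and insertion tableaux use $\mathcal A$.

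An $m$-partition $\Lambda=(\pmb a;\lambda)$ consists of $\pmb a\in\mathbb Z_{\ge0}^m$ and a partition $\lambda$, whose length we call $\ell$. Sorting all these parts together gives a partition $\Lambda^{(0)}$. Let
\[
K_+^*(\Lambda)=\key(0^{N-\ell},\lambda_\ell,\dots,\lambda_1,a_m,\dots,a_1).
\]
Column $r$ of this tableau consists of the $\lambda'_r$ largest letters of $\{1,\dots,N\}$ and of the letters $N+m+1-i$ with $a_i\ge r$. Two sets of tableaux of shape $\Lambda^{(0)}$ are attached to $\Lambda$, both being empty if $\ell>N$:
\begin{align*}
\mathcal S(\Lambda)&=\{Q\text{ on }\{1,\dots,N\}:\ \text{each $i\le m$ occurs $a_i$ times in }K_+(Q)\},\\
\mathcal S^*(\Lambda)&=\{P\text{ on }\mathcal A:\ K_+(P)\le K_+^*(\Lambda)\}.
\end{align*}
Each $Q$ lies in exactly one set $\mathcal S(\Lambda)$. Indeed, if $K_+(Q)=\key(\gamma)$, then $\pmb a$ must list the first $m$ entries of $\gamma$ (padded with zeros if $N<m$), and $\lambda$ must sort the others.

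\begin{definition}
A biword is \emph{admissible} if all its biletters of the form $\binom{i}{\hat l}$ satisfy $i+l\le m+1$. A pair $(P,Q)$ is \emph{admissible} if $P\in\mathcal S^*(\Lambda)$ and $Q\in\mathcal S(\Lambda)$ for some $\Lambda$.
\end{definition}

\begin{lemma}\label{criterion}
A pair $(P,Q)$ of shape $\mu$ is admissible if and only if
\begin{equation}\label{ineq}
\kappa_r(Q,p)+\kappa_r(P,N+m-p)\le\mu'_r\qquad\text{for all $r\ge1$ and $1\le p\le m$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $Q\in\mathcal S(\Lambda)$, and let $C$ and $D$ be the $r$th columns of $K_+(P)$ and $K_+^*(\Lambda)$. We have $C\le D$ if and only if, for each $q$, the column $C$ has at most as many entries larger than $q$ as $D$ has. This is automatic for $q\ge N+m$. For $q<N$ it follows from the case $q=N$, since the unhatted entries of $D$ are as large as possible. There remain the values $q=N+m-p$ with $1\le p\le m$, for which the number of entries of $D$ larger than $q$ is
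\[
\#\{i\le p:a_i\ge r\}=\mu'_r-\kappa_r(Q,p).\qedhere
\]
\end{proof}

\subsection{The restricted correspondence and its consequences}

\begin{theorem}[Lapointe--Pena]\label{main}
The RSK correspondence restricts to a bijection from admissible biwords to admissible pairs.
\end{theorem}

\begin{proof}
A biletter $\binom ij$ is forbidden exactly when $i>p$ and $j>N+m-p$ for some $1\le p\le m$; for $j=\hat l$, the best choice is $p=m+1-l$. A biword is therefore admissible if and only if its corners $(p,N+m-p)$, $1\le p\le m$, are empty. By Proposition~\ref{corner} this is equivalent to \eqref{ineq}, and by Lemma~\ref{criterion} to the admissibility of $(P,Q)$.
\end{proof}

\begin{remark}
A biword is supported on an arbitrary Ferrers diagram $\rho$ if and only if its corners $(p,\rho_{p+1})$, $p\ge0$, are empty. Proposition~\ref{corner} thus also describes the image of these biwords, which was first determined in \cite{P}.
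\end{remark}

Assume from now on that $N\ge m$. Giving the letter $\hat l$ the weight $\hat y_l$, put
\[
\mathfrak s_\Lambda(x)=\sum_{Q\in\mathcal S(\Lambda)}x^Q,\qquad
\mathfrak s^*_\Lambda(y;\hat y)=\sum_{P\in\mathcal S^*(\Lambda)}y^P=K_{(0^{N-\ell},\lambda_\ell,\dots,\lambda_1,a_m,\dots,a_1)}(y,\hat y).
\]

\begin{corollary}\label{corcauchy}
The identities \eqref{mcauchy} and \eqref{lascoux} hold.
\end{corollary}

\begin{proof}
The first is the generating function of Theorem~\ref{main}, since RSK preserves weights and the sets $\mathcal S(\Lambda)$ are disjoint. Now set $y=0$. Only the tableaux $P$ with hatted entries survive, and for those $K_+(P)\le K_+^*(\Lambda)$ forces $\lambda=\emptyset$. By \eqref{keysum}, the term indexed by $(\pmb a;\emptyset)$ is $\hat K_{\pmb a}(x)K_{(a_m,\dots,a_1)}(\hat y)$.
\end{proof}

\subsection{The specialization $t=0$}

For completeness, we end by identifying $\mathfrak s_\Lambda$ with $s_\Lambda(x;0)$. This step is algebraic and is not part of the bijection. We follow \cite[Section 3]{LP}, adding only a check that the specialization exists.

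Consider the Hecke operators $T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1)$ for $1\le i<m$. The operator $tT_i^{-1}=T_i+1-t$ becomes $\pi_i$ at $t=0$. Let $\omega$ be the longest element of $\mathfrak S_m$, and let $|\sigma|$ denote the length of a permutation $\sigma$. Given $\Lambda=(\pmb a;\lambda)$, write $\pmb a=\sigma\pmb a^+$ with $\pmb a^+$ weakly decreasing and $\sigma$ shortest, and put
\[
H_{\pmb a}=T_\sigma x^{\pmb a^+},\qquad s^*_\Lambda=T_\sigma F_\Lambda,\qquad
F_\Lambda=K_{(0^{N-\ell},\lambda_\ell,\dots,\lambda_1,\pmb a^+)}(x_1,\dots,x_N,x_1,\dots,x_m).
\]
(In \cite{L}, $F_\Lambda$ is written as a flagged Schur function; the two forms agree by \cite[Theorem 23]{RS}.) Give $R_m$ the scalar product for which the $H_{\pmb a}s_\lambda$ are orthogonal with squared norm $t^{|\sigma|}$. The $m$-symmetric Schur functions are defined by $\langle s_\Lambda,s^*_\Omega\rangle=\delta_{\Lambda\Omega}\,t^{|\sigma|}$. We quote from \cite{CL} the identity
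\begin{equation}\label{kernel}
\frac{\prod_{i+j\le m}(1-tx_iy_j)}{\prod_{i+j\le m+1}(1-x_iy_j)}=\sum_{\pmb a}t^{|\omega|-|\sigma|}\,H_{\pmb a}(x)\,(T_\omega^{-1}H_{\pmb a})(y).
\end{equation}

\begin{corollary}
The function $s_\Lambda(x;t)$ is regular at $t=0$, and $s_\Lambda(x;0)=\mathfrak s_\Lambda(x)$.
\end{corollary}

\begin{proof}
We work in a fixed degree $n$, with $N\ge m+n$; fewer variables are obtained by setting the last ones to zero. Let $\Pi_t$ be the product of \eqref{kernel} and \eqref{cauchy}. The operators $T_i$ commute with multiplication by symmetric polynomials, so a change of dual bases gives
\begin{equation}\label{pit}
\Pi_t=\sum_\Lambda s_\Lambda(x;t)\,u_\Lambda(y;t),\qquad u_\Lambda=t^{|\omega|-|\sigma|}\,T_\omega^{-1}T_\sigma F_\Lambda=t^{|\tau|}\,T_\tau^{-1}F_\Lambda,
\end{equation}
where $\tau=\sigma^{-1}\omega$. Thus $u_\Lambda$ is polynomial in $t$, with value $\pi_{\omega\sigma}F_\Lambda$ at $t=0$. The key polynomial defining $F_\Lambda$ is symmetric in its first $N$ arguments, so $\pi_{\omega\sigma}$ acts only on the last $m$, where it changes $\pmb a^+$ into $\omega\pmb a$. Hence $u_\Lambda(y;0)=\mathfrak s_\Lambda^*(y;y_1,\dots,y_m)$, and Corollary~\ref{corcauchy} gives
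\[
\Pi_0=\sum_\Lambda\mathfrak s_\Lambda(x)\,u_\Lambda(y;0)=\sum_\Lambda\hat K_{\pmb a}(x)s_\lambda(x)\,K_{\omega\pmb a}(y)s_\lambda(y).
\]
The last sum pairs two bases of the degree $n$ part of $R_m$. So the rank of $\Pi_0$ in that degree is the number of indices $\Lambda$, and the $u_\Lambda(y;0)$ are linearly independent. Cramer's rule applied to \eqref{pit} now shows that $s_\Lambda(x;t)$ is regular at $t=0$, and comparing the coefficients of $u_\Lambda(y;0)$ finishes the proof.
\end{proof}

\end{document}
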